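\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{The Hyperbolization Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbf{P}}

\title{Affine modifications and exotic affine spaces\\
hyperbolic modulo a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a smooth complex affine variety $X$, we construct a smooth affine
variety of dimension $\dim X+2$ which is homotopy equivalent to $X$ and
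Kobayashi hyperbolic modulo a hypersurface. We determine exactly where its
Kobayashi pseudodistance vanishes: each class of points at zero distance is
a point, a curve $\C^*$, or a plane $\C^2$.

As an application, for every $n\ge 3$ we obtain an affine variety
diffeomorphic to $\R^{2n}$ which is hyperbolic modulo a hypersurface, and
into which every holomorphic map from a complex Euclidean space has rank at
most two. This is a partial answer to the question whether an exotic $\C^n$
can be Kobayashi hyperbolic. The question itself remains open.
\end{abstract}

\tableofcontents

\section*{Introduction}

A smooth contractible affine variety of dimension $n\ge3$ is diffeomorphic
to $\R^{2n}$ (the Dimca--Ramanujam Theorem \cite{ChD,Ra}). It need not be
isomorphic to $\C^n$, and if it is not, one calls it an \emph{exotic}
$\C^n$. Intrinsic measures often show that such a variety is not even
biholomorphic to $\C^n$. For instance, the exotic spaces of log general type
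are measure hyperbolic, and Kaliman \cite{Ka} found further examples by means
of Eisenman measures of intermediate dimension. The strongest property of
this kind is Kobayashi hyperbolicity. This leads to a question which, as far
as we know, goes back to Zaidenberg (see \cite{Za1,Za2} for surveys of exotic
structures):

\smallskip
\noindent\emph{Can an exotic $\C^n$ be Kobayashi hyperbolic?}
\smallskip

\noindent A first step is to ask for less:

\smallskip
\noindent\emph{Can it be hyperbolic modulo a proper subvariety, and how small
can the degeneration of its pseudodistance be made?}
\smallskip

\noindent A contractible affine variety has no non-trivial coverings, no
non-constant invertible regular functions and no non-constant bounded
holomorphic functions. So the most familiar sources of hyperbolicity are
missing. The logarithmic form of Lang's conjecture \cite{La} predicts that a
variety of log general type is hyperbolic modulo a proper subvariety, but we
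are not aware of an exotic $\C^n$ for which this had been proved.

We do not settle the first question. We show that hyperbolicity modulo a
hypersurface occurs in every dimension $n\ge 3$, with a bound on the
degeneration that does not depend on $n$. In fact the construction applies to
the homotopy type of any smooth affine variety. By a \emph{null class} of a
complex manifold $M$ we mean a class of the equivalence relation
$d_M(a,b)=0$, where $d_M$ is the Kobayashi pseudodistance.

\begin{main}
Let $X$ be a smooth irreducible complex affine variety. There exist a smooth
irreducible affine variety $X'$ of dimension $\dim X+2$, a smooth surjective
morphism $\pi:X'\to X$, and a hypersurface $\Sigma\subset X'$ such that

\noindent (a) $\pi$ is a homotopy equivalence;

\noindent (b) every point of $X'\setminus\Sigma$ forms a null class by
itself;

\noindent (c) every other null class is a closed subvariety of a fibre of
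$\pi$, isomorphic to $\C^*$ or to $\C^2$.
\end{main}

The proof goes as follows. In section 2 we consider the surface
$$
S=\{p^3q^2+r^4s^3=1,\quad p^2r^3+q^3s^5=1\}\subset\C^4 .
$$
It belongs to a known family of homology planes (Miyanishi and Sugie
\cite{MS}, tom Dieck and Petrie \cite{tDP}). We choose the exponents so that
each of the functions $p^3q^2$ and $p^2r^3$ has two fibres without reduced
components. The multiplicities within each of these fibres are coprime, which
allows $S$ to be simply connected. Nevertheless they force a Schwarz lemma,
which we recall in section 1. This use of such fibres is due to Campana
\cite{Ca}; see also \cite{CW}.

In section 3 we perform an affine modification, in the sense of
\cite{Ka,KZ}, of the product $X\times S$. Over two disjoint hypersurfaces of
$X$ it replaces the fibre $S$ by planes, which lie over two distinct points of
$S$. For $X=\C$ this is a construction of Kaliman \cite{Ka}. In section 4 we
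observe that a small holomorphic disc in the modified variety cannot reach
both of these points of $S$. Its projection to $X$ therefore omits one of the
two hypersurfaces, and by a theorem of Brotbek and Deng \cite{BD} we may take
hypersurfaces with hyperbolic complements. Section 5 contains the
applications to exotic structures, some examples and open questions.

\section{The Kobayashi pseudodistance and multiple fibres}

\noindent\textbf{Conventions.} All varieties are complex, and
$\C^{**}=\C\setminus\{0,1\}$. The unit disc $\Delta$ and the upper half-plane
$\HH$ carry the Poincar\'e metrics of curvature $-1$. For a connected complex
manifold $M$, the number $d_M(a,b)$ is the infimum of the \emph{lengths}
$\sum_j d_\Delta(0,\zeta_j)$ of the \emph{chains} from $a$ to $b$, that is, of
the sequences of holomorphic maps $f_1,\dots,f_l:\Delta\to M$ and points
$\zeta_j\in\Delta$ with
$$
f_1(0)=a,\qquad f_j(\zeta_j)=f_{j+1}(0),\qquad f_l(\zeta_l)=b .
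$$
One calls $M$ \emph{hyperbolic modulo} a closed subset $\Sigma$ if
$d_M(a,b)>0$ for any two distinct points that do not both lie in $\Sigma$,
and \emph{hyperbolic} if one can take $\Sigma=\emptyset$. Holomorphic maps do
not increase the pseudodistance, $d_{\C^*}$ and $d_{\C^k}$ vanish
identically, and on a hyperbolic manifold $d_M$ induces the usual topology
\cite[Ch.~3]{Ko}. The Kobayashi--Royden pseudometric is
$$
F_M(\xi)=\inf\{\,2/\lambda\ :\ \lambda>0,\ f:\Delta\to M
\text{ holomorphic},\ f'(0)=\lambda\xi\,\},\qquad \xi\in TM .
$$

\noindent\textbf{Notation.} Let $j$ be the modular invariant and put
$J=1-j/1728$. Then $J:\HH\to\C$ is the quotient map of the action of
$\mathrm{PSL}_2(\Z)$. It has ramification index $2$ over $0$, index $3$ over
$1$, and no other ramification. The formula
$$
\delta(w,w')=d_\HH\bigl(J^{-1}(w),J^{-1}(w')\bigr)
$$
defines a distance on $\C$ which induces the usual topology, since the action
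is isometric and properly discontinuous. We use the same letter for the
maximum of the distances of the two coordinates on $\C^2$.

\smallskip
The next lemma is classical. Its point is that the multiplicities need not be
divisible by $2$ and $3$, so the map need not lift to $\HH$.

\begin{lemma}[A Schwarz lemma with multiplicities]\label{schwarz}
Let $f:\Delta\to\C$ be a non-constant holomorphic function. Suppose that all
zeros of $f$ have order at least $2$, and all zeros of $1-f$ have order at
least $3$. Then $\delta(f(\zeta),f(\zeta'))\le d_\Delta(\zeta,\zeta')$ for all
$\zeta,\zeta'\in\Delta$.
\end{lemma}

\begin{proof}
The Poincar\'e metric of $\HH$ descends to a metric $\rho(w)|dw|$ of curvature
$-1$ on $\C^{**}$, and $\delta$ is the associated length distance on $\C$. Put
$e_0=2$ and $e_1=3$. For $c\in\{0,1\}$ the function
$\rho(w)|w-c|^{1-1/e_c}$ has a finite positive limit at $c$.

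Consider $\mu=(\rho\circ f)\,|f'|$, and let $\zeta_0$ be a zero of $f-c$ of
order $m\ge e_c$. Near $\zeta_0$ the function $\mu$ is comparable with
$|\zeta-\zeta_0|^{m/e_c-1}$. If $m>e_c$, then $\mu$ extends continuously to
$\zeta_0$ by the value $0$. If $m=e_c$, then near $\zeta_0$ we have
$f=J\circ\tilde f$ with $\tilde f$ a local biholomorphism into $\HH$, and
$\mu|d\zeta|$ is the pullback of the Poincar\'e metric under $\tilde f$.

Thus $\mu|d\zeta|$ is a continuous pseudometric on $\Delta$ which is smooth of
curvature $-1$ wherever it is positive. By the Ahlfors lemma \cite{Ah} it is
bounded above by the Poincar\'e metric. It remains to integrate along the
geodesic from $\zeta$ to $\zeta'$.
\end{proof}

The following is a form of the standard localization principle for the
Kobayashi pseudodistance; cf.\ \cite[Ch.~3]{Ko}.

\begin{lemma}[Localization]\label{local}
Let $M$ be a connected complex manifold and $\psi:M\to\C^2$ a holomorphic map
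with $\delta(\psi(a),\psi(b))\le d_M(a,b)$ for all $a,b\in M$. Fix $a\in M$
and $\varepsilon>0$. For $\eta>0$ put
$$
V_\eta=\{b\in M:\ \delta(\psi(a),\psi(b))<\eta\}.
$$
Let $\pi:V_{2\varepsilon}\to N$ be a holomorphic map to a hyperbolic
manifold.

\noindent (a) If $d_M(a,b)=0$, then $\psi(a)=\psi(b)$ and $\pi(a)=\pi(b)$.

\noindent (b) Given Hermitian metrics on $\C^2$ and $N$, there is $c>0$ such
that
$$
F_M(\xi)\ge c\,\bigl(|d\psi(\xi)|+|d\pi(\xi)|\bigr)
$$
for all tangent vectors $\xi$ at the points of a neighbourhood of $a$.
\end{lemma}

\begin{proof}
Let $\tau\in(0,1)$ satisfy $d_\Delta(0,\tau)=\varepsilon$. If
$f:\Delta\to M$ is holomorphic and $f(0)\in V_\varepsilon$, then $f$ maps the
disc $\{|\zeta|<\tau\}$ into $V_{2\varepsilon}$. Hence
$$
\hat f(\zeta)=\pi(f(\tau\zeta))
$$
is a holomorphic map $\Delta\to N$.

(a) The equality $\psi(a)=\psi(b)$ is immediate. Choose $C$ such that
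$d_\Delta(0,\zeta/\tau)\le C\,d_\Delta(0,\zeta)$ for $|\zeta|\le\tau/2$. Let
$0<\eta<d_\Delta(0,\tau/2)$, and take a chain $(f_j,\zeta_j)$ from $a$ to $b$
of length less than $\eta$. Then $|\zeta_j|<\tau/2$ and
$f_j(0)\in V_\eta\subset V_\varepsilon$ for all $j$. So
$(\hat f_j,\zeta_j/\tau)$ is a chain in $N$ from $\pi(a)$ to $\pi(b)$ of
length at most $C\eta$. Letting $\eta\to0$ we get $d_N(\pi(a),\pi(b))=0$, that
is, $\pi(a)=\pi(b)$.

(b) Choose $\eta>0$ such that the balls of radius $2\eta$ around $\psi(a)$ in
$(\C^2,\delta)$ and around $\pi(a)$ in $(N,d_N)$ are relatively compact in
coordinate charts. Let $W\subset V_\varepsilon$ be a neighbourhood of $a$
which $\psi$ and $\pi$ map into the balls of radius $\eta$. If $f(0)\in W$,
then $\psi\circ f$ and $\hat f$ map the disc $\{d_\Delta(0,\zeta)<\eta\}$
into the balls of radius $2\eta$. By the Cauchy estimates,
$|d\psi(f'(0))|+|d\pi(f'(0))|$ is bounded independently of $f$. This proves
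(b).
\end{proof}

\section{A contractible surface hyperbolic modulo four curves}

\noindent\textbf{Notation.} Let $S\subset\C^4$ be given by the equations
$$
p^3q^2+r^4s^3=1,\qquad p^2r^3+q^3s^5=1 .
$$
On $S$ we put $x=p^3q^2$, $y=p^2r^3$ and $\psi=(x,y):S\to\C^2$. Let
$E_p,E_q,E_r,E_s$ be the zero loci on $S$ of the four coordinates, let $E$ be
their union, and put $U=S\setminus E$. The exponents of the monomials
$x,\ 1-x,\ y,\ 1-y$ are the rows of the matrix
$$
A=\begin{pmatrix}3&2&0&0\\0&0&4&3\\2&0&3&0\\0&3&0&5\end{pmatrix},
\qquad |\det A|=|3\cdot3\cdot3\cdot3-2\cdot4\cdot2\cdot5|=1 .
$$

\begin{lemma}\label{geomS}
(a) The map $\psi$ restricts to an isomorphism $U\to\C^{**}\times\C^{**}$. It
sends $E_p,E_q,E_r,E_s$ to the points $(0,0),(0,1),(1,0),(1,1)$,
respectively.

\noindent (b) The surface $S$ is smooth and irreducible. The curves
$E_p,E_q,E_r,E_s$ are pairwise disjoint and isomorphic to $\C^*$, and each
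coordinate vanishes to order one along its curve.
\end{lemma}

\begin{proof}
(a) Since $A$ is unimodular, the four monomials form a system of coordinates
$m_1,\dots,m_4$ on the torus $(\C^*)^4$. In these coordinates $U$ is given by
$m_1+m_2=m_3+m_4=1$, and $\psi=(m_1,m_3)$. This proves the first assertion.
The second is read off from the equations.

(b) The four loci are disjoint by (a). On $E_p$ we have $r^4s^3=q^3s^5=1$, so
$q,r,s$ do not vanish there. The exponent vectors of these two monomials are
part of a basis of $\Z^4$, and hence span a primitive sublattice of rank two
in $0\oplus\Z^3$. Therefore $E_p$ is a one-dimensional subtorus of
$\{0\}\times(\C^*)^3$.

At a point of $E_p$ the differentials of the two equations of $S$ are
$d(r^4s^3)$ and $d(q^3s^5)$. Together with $dp$ they are linearly
independent. Thus $S$ is a smooth surface along $E_p$, and $p$ is part of a
local coordinate system on it. The same argument applies to $q$, $r$ and $s$:
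each variable occurs in exactly one monomial of each equation, with exponent
at least two, and the two remaining monomials involve all three remaining
variables. Finally, $U$ is irreducible and dense in $S$, so $S$ is
irreducible.
\end{proof}

\begin{proposition}[The topology of $S$]\label{topS}
The surface $S$ is contractible.
\end{proposition}

\begin{proof}
By Lemma \ref{geomS}(a), the group $\pi_1(U)$ is the direct product of the
free groups $\langle\alpha_0,\alpha_1\rangle$ and
$\langle\beta_0,\beta_1\rangle$, where $\alpha_c$ encircles $x=c$ and
$\beta_c$ encircles $y=c$. The group $\pi_1(S)$ is its quotient by the normal
subgroup generated by the meridians of the four curves.

A small meridian of $E_p$ is mapped by $\psi$ into a product of two small
punctured discs centred at $0$. Along it, $x$ winds three times and $y$ twice.
So it is conjugate to $\alpha_0^3\beta_0^2$. Treating the other curves in the
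same way, we obtain the relations
\begin{equation}\label{rel}
\alpha_0^3\beta_0^2=\alpha_0^2\beta_1^3=\alpha_1^4\beta_0^3
=\alpha_1^3\beta_1^5=1 .
\end{equation}
A relation $\alpha_i^a=\beta_k^{-b}$ shows that this element commutes with all
four generators. Hence the elements
$$
\alpha_0^3,\ \alpha_0^2;\qquad \alpha_1^4,\ \alpha_1^3;\qquad
\beta_0^2,\ \beta_0^3;\qquad \beta_1^3,\ \beta_1^5
$$
are central in $\pi_1(S)$. The exponents in each pair are coprime, so
$\pi_1(S)$ is abelian. The matrix of the relations (\ref{rel}) is the
transpose of $A$, which is unimodular. Thus $\pi_1(S)=1$.

A smooth affine surface has the homotopy type of a complex of dimension at
most two \cite{AF}. So $H_i(S;\Z)=0$ for $i>2$, and $H_2(S;\Z)$ is free. The
Euler characteristic is $e(S)=e(\C^{**})^2+4e(\C^*)=1$. Therefore
$H_2(S;\Z)=0$, and $S$ is contractible by the theorems of Hurewicz and
Whitehead.
\end{proof}

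\begin{proposition}[The pseudodistance of $S$]\label{hypS}
For all $a,b\in S$ we have
$$
\delta(\psi(a),\psi(b))\le d_S(a,b).
$$
The null classes of $S$ are the points of $U$ and the curves
$E_p,E_q,E_r,E_s$.
\end{proposition}

\begin{proof}
Let $f:\Delta\to S$ be holomorphic. Since $x=p^3q^2$ and $1-x=r^4s^3$, the
function $x\circ f$ is constant or satisfies the assumptions of Lemma
\ref{schwarz}. The same holds for $y\circ f$, because $y=p^2r^3$ and
$1-y=q^3s^5$. Thus $\psi\circ f$ does not increase distances. Summing over a
chain gives the inequality.

It follows that each null class lies in a fibre of $\psi$. By Lemma
\ref{geomS}, a non-empty fibre is a point of $U$ or one of the four curves.
These curves are isomorphic to $\C^*$, so $d_S$ vanishes on each of them.
\end{proof}

\section{Topology of the affine modifications $X_h$}

\begin{definition}\label{defXh}
Let $X$ be a smooth irreducible affine variety and $h$ a non-constant regular
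function on $X$. Denote by $X_h\subset X\times S\times\C^2_{(u,v)}$ the closed
subvariety given by the equations
\begin{equation}\label{eqXh}
x=2+h+h(h-1)\,u,\qquad y=2+h(h-1)\,v .
\end{equation}
Let $\pi:X_h\to X$ be the projection. We keep the notation $\psi=(x,y)$ for
the composition $X_h\to S\to\C^2$, and we put
$$
D_0=h^{-1}(0),\qquad D_1=h^{-1}(1),\qquad
\Sigma=\{pqrs\cdot h(h-1)=0\}\subset X_h .
$$
\end{definition}

The equations (\ref{eqXh}) show that, for $c\in\{0,1\}$,
\begin{equation}\label{omit}
\pi(a)\in D_c\quad\Longrightarrow\quad \psi(a)=w_c:=(2+c,\,2).
\end{equation}
Note that $w_0$ and $w_1$ are distinct points of $\C^{**}\times\C^{**}$.

\begin{proposition}[Preserving the homotopy type]\label{topXh}
(a) The variety $X_h$ is smooth, irreducible and affine, of dimension
$\dim X+2$.

\noindent (b) The morphism $\pi$ is smooth and surjective. Its fibres over
$D_0\cup D_1$ are isomorphic to $\C^2$. Over $X\setminus(D_0\cup D_1)$ it is
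the trivial family with fibre $S$.

\noindent (c) The morphism $\pi$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Consider the open subsets
$$
\Omega'=\{h(h-1)\ne0\},\qquad \Omega''=\{pqrs\ne0\}
$$
of $X_h$. They cover $X_h$ by (\ref{omit}) and Lemma \ref{geomS}(a). On
$\Omega'$ the equations (\ref{eqXh}) can be solved for $u$ and $v$. So
$$
\Omega'\simeq\bigl(X\setminus(D_0\cup D_1)\bigr)\times S .
$$
On $\Omega''$ the $S$-component of a point lies in $U$, and by Lemma
\ref{geomS}(a) it is a regular function of $(x,y)$. So the projection to
$X\times\C^2_{(u,v)}$ identifies $\Omega''$ with the open subset on which both
right-hand sides of (\ref{eqXh}) differ from $0$ and $1$. This subset contains
$(D_0\cup D_1)\times\C^2$. The two charts are irreducible and smooth over $X$,
and they meet. This proves (a) and (b).

By (b) and Proposition \ref{topS}, $\pi$ is a surjective submersion with
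contractible fibres. A submersion is a Serre microfibration, and a Serre
microfibration with weakly contractible fibres is a Serre fibration
\cite[Lemma 2.2]{We}. So $\pi$ induces isomorphisms of all homotopy groups,
and (c) follows from the Whitehead Theorem.
\end{proof}

\begin{remark}
In the terminology of \cite{KZ}, the variety $X_h$ is the affine modification
of $X\times S$ along the divisor of $h(h-1)$ with center at the ideal
$$
\bigl(h(h-1),\ x-2-h,\ y-2\bigr).
$$
If $X$ is contractible and $0,1$ are regular values of $h$, the
contractibility of $X_h$ also follows from the results of \cite{Ka} and
\cite[\S3]{KZ} on the topology of modifications.
\end{remark}

\section{The Kobayashi pseudodistance on the varieties $X_h$}

This section completes the proof of the Hyperbolization Theorem.

\begin{definition}
We call a non-constant regular function $h$ on $X$ \emph{admissible} if both
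$X\setminus h^{-1}(0)$ and $X\setminus h^{-1}(1)$ are hyperbolic.
\end{definition}

The theorem can be made more precise as follows.

\begin{theorem}[The null classes of $X_h$]\label{null}
Let $h$ be admissible.

\noindent (a) The null classes of $X_h$ are

(i) the planes $\pi^{-1}(z)\simeq\C^2$, where $z\in D_0\cup D_1$;

(ii) the curves $\{z\}\times E_p$, $\{z\}\times E_q$, $\{z\}\times E_r$,
$\{z\}\times E_s$, where $z\notin D_0\cup D_1$;

(iii) the points of $X_h\setminus\Sigma$.

\noindent In particular, $X_h$ is hyperbolic modulo $\Sigma$.

\noindent (b) Every vector $\xi$ with $F_{X_h}(\xi)=0$ is tangent to a fibre
of $\pi$. Near each point of $X_h\setminus\Sigma$ the pseudometric $F_{X_h}$
is bounded below by a Hermitian metric.
\end{theorem}

\begin{proof}
The projection $X_h\to S$ is holomorphic. So Proposition \ref{hypS} gives
$$
\delta(\psi(a),\psi(b))\le d_{X_h}(a,b)\qquad\text{for all }a,b\in X_h .
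$$
Fix $a\in X_h$. Since $w_0\ne w_1$, there is $c\in\{0,1\}$ with
$\psi(a)\ne w_c$. Put $2\varepsilon=\delta(\psi(a),w_c)$. In the notation of
Lemma \ref{local}, the map $\psi$ does not take the value $w_c$ on
$V_{2\varepsilon}$. By (\ref{omit}),
$$
\pi(V_{2\varepsilon})\subset N:=X\setminus D_c ,
$$
and $N$ is hyperbolic. Thus Lemma \ref{local} applies at the point $a$.

(a) Suppose that $d_{X_h}(a,b)=0$. By Lemma \ref{local}(a), the points $a$ and
$b$ lie in one fibre $\pi^{-1}(z)$, and $\psi(a)=\psi(b)$. If
$z\in D_0\cup D_1$, they lie in one plane of type (i). Otherwise they lie in
one fibre of $\psi$ on $\{z\}\times S$. By Lemma \ref{geomS}, this is a curve
of type (ii) or a point of type (iii). Conversely, $d_{X_h}$ vanishes on each
of the listed subvarieties, because $d_{\C^2}$ and $d_{\C^*}$ vanish.

(b) By Lemma \ref{local}(b), near $a$ the pseudometric $F_{X_h}$ is bounded
below by a positive multiple of $|d\psi|+|d\pi|$. This gives the first
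assertion. The second follows because $(\pi,\psi)$ restricts to an isomorphism
of $X_h\setminus\Sigma$ onto
$\bigl(X\setminus(D_0\cup D_1)\bigr)\times\C^{**}\times\C^{**}$.
\end{proof}

\begin{lemma}\label{adm}
Every smooth irreducible affine variety $X$ of positive dimension carries an
admissible function.
\end{lemma}

\begin{proof}
Embed $X$ as a closed subvariety of $\C^k\subset\PP^k$, where $k\ge2$. We use
the following theorem of Brotbek and Deng \cite{BD}: \emph{for $d$ large
enough there is a non-empty Zariski open set of hypersurfaces of degree $d$ in
$\PP^k$ whose complements are hyperbolic.}

Identify the forms of degree $d$ with the polynomials of degree at most $d$ on
$\C^k$, and let $\mathcal{U}$ be the corresponding Zariski open set of
polynomials. Choose $P\in\mathcal{U}$ which is non-constant on $X$. The line
$\{P-t\}_{t\in\C}$ meets $\mathcal{U}$, so $P-t\in\mathcal{U}$ for some
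$t\ne0$. Put $h=(P/t)|_X$. Then $X\setminus h^{-1}(0)$ and
$X\setminus h^{-1}(1)$ are submanifolds of the complements in $\PP^k$ of the
hypersurfaces defined by $P$ and by $P-t$. Hence they are hyperbolic.
\end{proof}

\begin{proof}[Proof of the Hyperbolization Theorem]
If $X$ is a point, take $X'=S$ and $\Sigma=E$, and apply Propositions
\ref{topS} and \ref{hypS}. Otherwise choose an admissible function $h$ by
Lemma \ref{adm}, and take $X'=X_h$. The assertions then follow from
Proposition \ref{topXh} and Theorem \ref{null}.
\end{proof}

\section{Examples of exotic affine spaces}

\begin{corollary}[Exotic spaces hyperbolic modulo a hypersurface]\label{exotic}
For every $n\ge3$ there is a smooth affine variety $Y_n$ with the following
properties.

\noindent (a) It is diffeomorphic to $\R^{2n}$.

\noindent (b) It is hyperbolic modulo a hypersurface $\Sigma$, and $\Sigma$ is
the union of the non-constant entire curves in $Y_n$.

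\noindent (c) The image of any holomorphic map $\C^k\to Y_n$ is a point, or
lies in a closed subvariety isomorphic to $\C^*$ or to $\C^2$.
\end{corollary}

\begin{proof}
Take $Y_n=X_h$, where $X=\C^{n-2}$ and $h$ is admissible. It is contractible
by Proposition \ref{topXh}, and (a) follows from the Dimca--Ramanujam Theorem.
The image of $\C^k$ lies in a single null class, and each null class contained
in $\Sigma$ is covered by non-constant entire curves. So (b) and (c) follow
from Theorem \ref{null}.
\end{proof}

\begin{example}[An explicit threefold]
On $X=\C$ the function $h=z^2-1$ is admissible, since each of its fibres over
$0$ and $1$ consists of two points. So in dimension three we do not need
\cite{BD}. We may take for $Y_3$ the subvariety of $\C^7$ given by
\begin{align*}
p^3q^2=1-r^4s^3&=z^2+1+(z^2-1)(z^2-2)\,u,\\
p^2r^3=1-q^3s^5&=2+(z^2-1)(z^2-2)\,v .
\end{align*}
Its null classes of positive dimension are the four planes $z=\pm1$,
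$z=\pm\sqrt2$, and the members of four one-parameter families of curves
$\C^*$.
\end{example}

\begin{example}[Exotic spaces without polynomial curves]\label{power}
Let $m\ge2$. The power $S^m$ is diffeomorphic to $\R^{4m}$. Its null classes
are the products of null classes of $S$, so it is also hyperbolic modulo a
hypersurface. All these classes are algebraic tori. Hence every morphism
$\C\to S^m$ is constant. On the other hand, $S^m$ has null classes of
dimension $m$, while in Corollary \ref{exotic} their dimension is at most two
for every $n$.
\end{example}

\begin{corollary}[Other homotopy types]
Every smooth irreducible quasi-projective variety is homotopy equivalent to a
smooth affine variety which is hyperbolic modulo a hypersurface and whose null
classes have dimension at most two.
\end{corollary}

\begin{proof}
By Jouanolou's lemma \cite{Jo}, such a variety is the base of a Zariski
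locally trivial bundle of affine spaces whose total space $X$ is affine. Apply
the Hyperbolization Theorem to $X$.
\end{proof}

None of the varieties $S$, $S^m$ and $X_h$ is hyperbolic, since each of them
contains a copy of $\C^*$. Repeating the construction does not help. The
projection $(X')'\to X'$ contracts every entire curve, but its own fibres
contain new ones. We conclude with the following

\medskip
\noindent\textbf{Questions}

\smallskip
\noindent\textbf{A}) \emph{Is there a smooth contractible affine variety of
positive dimension which is hyperbolic, or at least hyperbolic modulo a
subvariety of codimension two?}

\smallskip
\noindent\textbf{B}) \emph{Is there an exotic $\C^n$ all of whose null classes
have dimension at most one?}

\smallskip
\noindent\textbf{C}) \emph{Does Example \ref{power} have an analogue in odd
dimension, that is, is there an exotic $\C^{2m+1}$ without non-constant
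polynomial curves?}

\end{document}
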